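\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Solve}{\mathsf{Solve}}

\title{Proof-of-Useful-Work with Provable Security}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proof of useful work (PoUW) promises two outputs, security and useful computation, for the price of one. As Pass has shown, its economics is governed by two overheads: $\alpha$, relative to doing the useful work alone, and $\gamma$, relative to mining alone. Bounding $\gamma$ requires a lower bound on every mining algorithm. For the matrix multiplication scheme of Komargodski and Weinstein, this bound is a conjecture.

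We construct a PoUW for miner-chosen matrix products with $\alpha=1+o(1)$ whose security reduces, in the random oracle model, to the worst-case cost of \emph{plain} matrix multiplication. The reduction loses a factor of $1+o(1)$ against miners of cost up to $n^{6-o(1)}$, and a constant factor against miners of any polynomial cost. The construction uses Sch\"onhage's identity, in which an inner product and an outer product share their multiplications.

In an algebraic model that charges for tensor-core operations, we obtain $\alpha,\gamma\to1$ unconditionally. In that model we also prove the Komargodski--Weinstein conjecture, and determine the best possible overhead, up to a constant factor, for every bilinear matrix multiplication algorithm. It follows that in Pass's ``Duplexia'' regime a majority attack costs nearly half the block reward, whatever algorithm the attacker runs.
\end{abstract}

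\tableofcontents

\section{Introduction}
A proof-of-work blockchain \cite{Nak} selects the author of each block by a lottery whose tickets are bought with computation. Consensus holds as long as honest parties have most of the tickets \cite{GKL,PSS}. This is a meaningful guarantee only if nobody can buy tickets at a discount, which for Bitcoin's puzzle is immediate in the random oracle model.

Dwork and Naor \cite{DN} asked whether the computation could also serve another purpose. Komargodski and Weinstein \cite{KW} proposed such a \emph{proof of useful work} (PoUW) in which the miner multiplies matrices of its own choice with $1+o(1)$ overhead. The Pearl network is built on their scheme.

Pass \cite{Pass} worked out the economics. A \emph{duplex} operation, which mines and computes at once, yields $1/\alpha$ as much useful output as solo computation and $1/\gamma$ as many tickets as solo mining. Splitting a machine between Bitcoin mining and useful work already gives $1/\alpha+1/\gamma=1$. Every benefit of PoUW therefore requires the \emph{duplex overhead index}
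\[
\Delta:=\frac1\alpha+\frac1\gamma-1
\]
to be positive, and a perfect scheme has $\Delta=1$.

\paragraph{Can duplex work be \emph{proven} better than splitting?}
The overhead $\alpha$ can be read off the code. The overhead $\gamma$ cannot, since solo mining means the best mining algorithm there is. A miner may submit zero matrices, share work across instances, and choose each instance after seeing the randomness of the earlier ones. Komargodski and Weinstein conjecture that a certain batch of correlated low-rank products admits no shortcut, and ask for a scheme with a better assumption \cite[Problem 3.2]{KW}. To our knowledge, no PoUW for miner-chosen matrix products has had $\Delta>0$ proven without a conjecture tailored to it.

The usual tools do not help, because constants matter. A scheme that spends a $1/\log n$ fraction of its time on Bitcoin's puzzle has $\alpha=1+o(1)$ and optimal security in the exponent, yet has $\Delta=0$.

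\paragraph{Our Results in a Nutshell:}
We give a new PoUW and two security proofs for it. The first turns any faster way to mine into an equally faster way to multiply ordinary worst-case matrices. The second is unconditional, in a model of tensor-core hardware, and gives $\Delta\to1$. We then characterize the achievable $\Delta$ for fast matrix multiplication algorithms and derive the economic consequences.

\subsection{The Design of Work}
Hardware multiplies matrices by cutting them into $r\times r$ \emph{tiles}, so the useful work consists of inner products of tiles. Arrange one such inner product on a $k\times k$ grid as $\sum_{ij}u_{ij}v_{ij}$, with one row and one column reserved so that the columns of $u$ and the rows of $v$ sum to zero. An identity of Sch\"onhage \cite{Sch} says that for any tiles $x_1,\dots,x_k$ and $y_1,\dots,y_k$,
\begin{equation}\label{eq:sch}
\sum_{i,j}(x_i+u_{ij})(y_j+v_{ij})-\Bigl(\sum_i x_i\Bigr)\Bigl(\sum_j y_j\Bigr)=\sum_{i,j}u_{ij}v_{ij}.
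\end{equation}
We draw the $x_i,y_j$ from a random oracle and require the miner to hash the $k^2$ products on the left. The honest miner recovers its inner product with \emph{one} extra multiplication. A miner who submits zeros must still compute every $x_iy_j$, and this is an ordinary product of two uniformly random matrices, of shapes $kr\times r$ and $r\times kr$. The main work is to show that no other strategy does better.

\subsection{The Main Theorem}
Let $\sigma\ge1$ be the factor by which the best algorithm for batches of worst-case $N\times r$ by $r\times N$ products, with $N=k(k-2)r$, beats the routine that honest parties use.

\begin{theorem}[Security from plain multiplication, informal]\label{thm:inf1}
Let $k\to\infty$ with $k,r=n^{o(1)}$, and suppose that multiplying tiles costs much more than hashing them. In the random oracle model, the protocol multiplies arbitrary $n\times n$ matrices over a large finite field with $\alpha=1+o(1)$. For all constants $d\ge1$ and $\eta>0$,
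\[
\gamma\le(1+o(1))\,d\,\sigma
\]
against all miners with polynomial preprocessing and online cost at most $n^{3(d+1)-\eta}$.
\end{theorem}

The miner is an arbitrary program, with arbitrary adaptivity and concurrency. The case $d=1$ is tight and covers miners of cost $n^{6-\eta}$, while the definition in \cite{KW} considers only miners that are faster than a single honest execution. Some dependence on $\sigma$ is unavoidable: a faster algorithm for $kr\times r$ by $r\times kr$ products does let one mine faster on zero matrices.

\subsection{Unconditional Security}
In the \emph{tile model}, a miner works with real numbers and pays only for tile products. Linear operations, branching and hashing are free.

\begin{theorem}[Exact overheads, informal]
In the tile model, against miners of unbounded cost, the protocol has
\[
\alpha=\frac{k^2+1}{(k-1)^2},\qquad \gamma=1+\frac1{k^2}.
\]
\end{theorem}

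For $k=16$ this gives $\alpha\approx1.14$, $\gamma\approx1.004$ and $\Delta\approx0.87$. Here $\alpha$ is measured against the schoolbook algorithm, which we show is optimal for long inner products. For square matrices one can do better by running Strassen's algorithm \cite{Str} or its successors on the tiles. We settle this case too.

\begin{theorem}[The limits of duplex work, informal]
Fix any bilinear algorithm that multiplies $K\times K$ arrays of tiles with $\rho$ tile products. Relative to it, the best index of a PoUW that operates on whole tiles is $\Delta=1-\Theta(K^2/\rho)$.
\end{theorem}

Thus, relative to the \emph{optimal} bilinear algorithm, $\Delta\to1$ is achievable if and only if the rank of matrix multiplication grows faster than $K^2$. The positive direction uses the noise of Komargodski and Weinstein, and proves their conjecture in the tile model.

\subsection{Economic Security}
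Pass shows that a majority attack costs $PR/2$, half the dollar value of the block reward, for an attacker who chooses between solo mining and the prescribed duplex operation. With $\gamma$ bounded, we can let the attacker run any algorithm. Let $\theta$ be the ratio of block rewards to spending on useful work. In pure Duplexia, where only duplex work is active, every attack has net cost at least
\[
\frac1\gamma\Bigl(1-\frac{\alpha-1}{\theta}\Bigr)\frac{PR}{2}.
\]
In the tile model our protocol reaches this regime for every $\theta>0$ as $k$ grows, and the bound tends to $PR/2$.

\subsection{Conclusions and Discussion}
The security of duplex work need not rest on a new conjecture. We point out what our results leave open.

\paragraph{The Value of $\sigma$.}
Theorem~\ref{thm:inf1} transfers hardness and does not create it. On a plain RAM with large tiles, fast matrix multiplication makes $\sigma$ large. We therefore do not claim $\Delta>0$ relative to asymptotically optimal RAM algorithms. On given hardware, $\sigma$ measures how far one can beat the deployed routine on an ordinary workload. Our bounds with no such parameter hold in the tile model, which is an idealization.

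\paragraph{The Factor $d$.}
For algebraic miners we remove both the factor $d$ and the bound on the cost, with all operations charged (Theorem~\ref{thm:alg}(a)). For general miners this remains open.

\paragraph{Implementation.}
We assume exact arithmetic over a large field. The steps of a job run in sequence, and the verifier recomputes the winning job, as in the basic scheme of \cite{KW}. We have not optimized constants or treated low-precision arithmetic.

\subsection{Related Work}
\paragraph{PoUW constructions.}
The closest work is \cite{KW}, from which we take the idea of adding oracle noise to the inputs and hashing the intermediate products. Their noise is a product of two random matrices. Ours is linear in the randomness, which is what permits a reduction. Ding \cite{Ding} systematizes the input checks of Pearl's floating-point variant, but gives no lower bound on mining. Ball et al.\ \cite{BRSV} base proofs of work on worst-case conjectures, with overheads too large for $\Delta>0$. Ofelimos \cite{Ofe} is a provably secure blockchain based on local search, under a hardness assumption on that search.

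\paragraph{Economics of PoUW.}
Pass \cite{Pass} and Hull and Sattath \cite{HS} take the overheads as given. Our results supply them.

\paragraph{Techniques.}
Identity~\eqref{eq:sch} was found in order to speed up matrix multiplication, and has recently been generalized \cite{AL} and applied to 3SUM and shortest paths \cite{AV}. We are not aware of an earlier use in proofs of work. Our reduction combines rewinding at several scales, as in concurrent zero knowledge \cite{RK,PRS}, with polynomial codes \cite{YMA} and Freivalds' test \cite{Fre}. Known worst-case to average-case reductions for matrix multiplication \cite{BLR,CMS} lose at least a constant factor and have no adversarially chosen offsets. The tile model is a variant of the tensor core model of \cite{CSV}, and our arguments in it use the dimension and degeneration methods of algebraic complexity \cite{BCS}.

\section{Model and Security Definition}
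\subsection{Machines and Jobs}
Until Section~\ref{sec:tile} we work over $\F=\F_q$, on a word RAM in which a word holds a field element or an address. Field operations and ordinary instructions cost $1$. The machine may have further instructions, such as a tensor core, at any prices. A program can run a stored process in its own region of memory and regain control at its oracle calls, at cost $O(1)$ per switch. An oracle call costs $\kappa$ per word of the query and the answer. We assume $\kappa\ge\kappa_0$ for an absolute constant $\kappa_0$, so that hashing a word costs at least as much as a few ordinary operations on it.

A \emph{tile} is an $r\times r$ matrix, and $c$ is the cost of the honest routine for multiplying two tiles. Fix $k\ge4$. A \emph{strip} is a pair of arrays of tiles $(a_{ij}),(b_{ij})$ with $i,j\in[k-1]$, and its \emph{value} is $\sum_{ij}a_{ij}b_{ij}$. A \emph{job} consists of a header and $J$ strips. Its \emph{baseline cost} is $J(k-1)^2c$.

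If $r(k-1)^2$ divides $n$, each tile of an $n\times n$ product is a sum of values of strips. The product is then a job with $J=(n/r)^3/(k-1)^2$. Rectangular products and batches are treated in the same way.

\subsection{Tickets and Overheads}
A PoUW is an algorithm $\Solve$ that computes the output of a job and, along the way, asks a sequence of oracle queries, the \emph{chain} of the job. Each answer contains a field element called its \emph{seed}. The job \emph{wins} if its last seed lies in a fixed target set of density $\delta$. The verifier checks this by running $\Solve$.

A \emph{miner} is a randomized program with a free offline phase, followed by an online phase of cost at most $T$. It is \emph{$\Lambda$-bounded} if $T$, its memory, and the total length of its queries and answers in both phases are at most $\Lambda$.

\begin{definition}[Tickets and overheads]
A miner earns a \emph{ticket} for each job all of whose queries it asks for the first time online. Let $V$ be the number of tickets. If $\Solve$ costs $C_{\rm dup}$, then
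\[
\alpha:=\frac{C_{\rm dup}}{\text{baseline cost}},\qquad
\gamma:=\sup\frac{C_{\rm dup}\,\E[V]}{T},
\]
where the supremum is over the class of miners under consideration.
\end{definition}
The header contains the hash of the previous block, which is why chains begun offline do not count.

\subsection{The Cost of Plain Multiplication}
Let $N:=k(k-2)r$. The product of $X\in\F^{N\times r}$ and $Y\in\F^{r\times N}$ consists of $k^2(k-2)^2$ tile products.

\begin{definition}[Multiplier]
A \emph{multiplier} is a randomized program with no oracle, whose initial memory holds at most $\Lambda^8$ words of input-independent advice. It receives a batch of pairs $(X,Y)$, of a size that it fixes, and returns for each pair a matrix or ``fail''. On every input, each pair fails with probability at most $1/2$, and all returned matrices are correct except with probability $1/\Lambda$. Its \emph{rate} is the maximum, over inputs, of its expected cost divided by the expected number of tiles returned. Let $c_*$ be the infimum of all rates, and let $\sigma:=c/c_*$.
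\end{definition}
Failed pairs can be put in the next batch, so $c_*$ is the amortized worst-case cost of plain multiplication, per tile. The honest routine shows that $c_*\le c$.

\section{The Construction}
The \emph{offsets} of a strip are the arrays of tiles $(u_{ij}),(v_{ij})$, $i,j\in[k]$, given by
\[
u_{ij}=a_{ij},\quad v_{ij}=b_{ij},\quad
u_{kj}=-\sum_{i'<k}a_{i'j},\quad v_{ik}=-\sum_{j'<k}b_{ij'}\qquad(i,j<k),
\]
and by $u_{ik}=v_{kj}=0$ for all $i,j\in[k]$.

The oracle $\mathcal O$ accepts two disjoint kinds of queries: a job, or a seed together with $k^2$ tiles. Each answer consists of a seed and a \emph{noise} $(x_1,\dots,x_k,y_1,\dots,y_k)$ of $2k$ tiles, all uniformly random.

\paragraph{The Algorithm $\Solve$.}
First \emph{open} the job by setting $(s_0,x^1,y^1):=\mathcal O(\text{job})$. Then, for $\ell=1,\dots,J$, perform \emph{slot} $\ell$:
\begin{enumerate}
\item With $u,v$ the offsets of strip $\ell$, compute the \emph{transcript}
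\[
z^\ell_{ij}:=(x^\ell_i+u_{ij})(y^\ell_j+v_{ij}),\qquad i,j\in[k].
\]
\item Output $\sum_{ij}z^\ell_{ij}-(\sum_ix^\ell_i)(\sum_jy^\ell_j)$.
\item Set $(s_\ell,x^{\ell+1},y^{\ell+1}):=\mathcal O(s_{\ell-1},z^\ell)$.
\end{enumerate}

\begin{proposition}[Correctness and cost]\label{prop:cost}
$\Solve$ outputs the value of every strip, and
\[
C_{\rm dup}=J\bigl((k^2+1)c+O(\kappa k^2r^2)\bigr).
\]
\end{proposition}
\begin{proof}
We have $\sum_iu_{ij}=0$ for every $j$ and $\sum_jv_{ij}=0$ for every $i$. So the cross terms $\sum_ix_i\sum_jv_{ij}$ and $\sum_j(\sum_iu_{ij})y_j$ vanish, which gives~\eqref{eq:sch}. Moreover $u_{ij}v_{ij}=0$ if $i=k$ or $j=k$, so the right side of~\eqref{eq:sch} is the value of the strip. Each slot uses $k^2+1$ tile products, and adds and hashes $O(k^2)$ tiles, including its share of the opening query.
\end{proof}

Call an execution \emph{clean} if the seed of each new answer differs from all seeds that occurred before it in queries or answers.

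\begin{lemma}[Tickets are lottery tickets]\label{lem:clean}
The execution of a $\Lambda$-bounded miner is clean except with probability $\Lambda^2/q$. In a clean execution, the queries of a ticket are first asked in the order of its chain, and different tickets have no query in common.
\end{lemma}
\begin{proof}
The seed of the $i$-th new answer must avoid at most $2i-1$ values, and $\sum_{i\le\Lambda}(2i-1)=\Lambda^2$. Query $\ell\ge1$ of a chain contains the seed returned by query $\ell-1$. In a clean execution it is therefore asked later, and it determines query $\ell-1$. By induction it determines the job.
\end{proof}
Thus, up to this error, a ticket is earned before its last seed is drawn, and wins with probability $\delta$ independently of the past. Submitting an unfinished job is a blind guess. It remains to bound $V$.

\section{Security from Plain Matrix Multiplication}
Throughout this section $\eps:=k^{-2/3}$, $k$ exceeds a sufficiently large absolute constant, and all implied constants are absolute.

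\begin{theorem}[Mining is as hard as multiplying]\label{thm:main}
Let $d\ge1$ be an integer with $w:=\lfloor\eps J/d\rfloor\ge2$, and let $q\ge\Lambda^{10}$. Suppose that a $\Lambda$-bounded miner has online cost $T\le\kappa k^2r^2w^{d+1}$ and $\E[V]\ge1/\Lambda$. Then there is a multiplier of rate at most
\[
(1+O(\eps))\,\frac{d\,T}{Jk^2\,\E[V]}+O(k^2r^2).
\]
\end{theorem}

\begin{corollary}[Overheads]\label{cor:main}
If $c_*\ge(k^2+\kappa)r^2/\eps$, then $\alpha=1+O(\eps)$, and $\gamma\le(1+O(\eps))\,d\sigma$ against the miners of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:cost} gives $C_{\rm dup}=(1+O(\eps))Jk^2c$. Theorem~\ref{thm:main} gives $T/\E[V]\ge(1-O(\eps))Jk^2c_*/d$.
\end{proof}
For an $n\times n$ product with $k,r=n^{o(1)}$ and constant $d$, we have $w=n^{3-o(1)}$. This gives Theorem~\ref{thm:inf1}.

\paragraph{Proof overview.}
A transcript is a plain product disturbed by offsets that the miner chose. If we could run the miner many times with the \emph{same} offsets and different noise, interpolation would remove them at almost no cost. Three things stand in the way.

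First, changing the noise of one job changes the jobs opened after it, while rewinding one job at a time wastes the work done on the others. This is why a job has many sequential slots. We find a window of the execution in which slots are completed at the average rate, up to the factor $d$, for jobs that were opened before the window. We rewind only this window.

Second, we cannot predict which slots the miner will complete in a given run. We give each slot its own instance, encoded so that \emph{any} $k^2$ completions determine the product.

Third, each run must look random to the miner, although the runs share their inputs. Two random masks make the runs pairwise independent, and this suffices to show that the completions arrive on schedule.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the miner can earn a ticket, $\Lambda\ge T\ge\kappa Jk^2r^2$. Also $J\ge2/\eps$. Stop the miner as soon as its execution is not clean. As $V\le\Lambda$, Lemma~\ref{lem:clean} shows that this lowers $\E[V]$ by at most $\Lambda^3/q\le\eps\E[V]$, which we absorb in the $O(\eps)$ term.

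\medskip\noindent\textbf{Step 1: A productive window.}
Number the online queries $0,1,2,\dots$. Each has at least $k^2r^2$ words, so there are at most $w^{d+1}$ of them. A \emph{window of scale $h$} is an interval of indices $[iw^h,(i+1)w^h)$.

For a job opened online, let $t_0<t_1<\cdots$ be the indices at which the queries of its chain are first asked. Slot $\ell$ \emph{starts} at $t_{\ell-1}$, when its noise is returned, and \emph{finishes} at $t_\ell$. A window $I$ \emph{catches} the slot if $t_0$ precedes $I$ and $t_{\ell-1},t_\ell\in I$.

We claim that all but $2\eps J$ slots of a ticket are caught by some window of scale in $\{1,\dots,d\}$. Given a slot $\ell$, let $I$ be the smallest window containing $t_{\ell-1}$ and $t_\ell$. Its scale $h$ lies in $\{1,\dots,d+1\}$.
\begin{itemize}
\item If $t_0\notin I$, then $I$ catches the slot. Moreover $h\le d$, since a single window of scale $d+1$ contains every query.
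\item If $t_0\in I$, then $I$ is the unique window of scale $h$ that contains $t_0$. By minimality, $(t_{\ell-1},t_\ell]$ contains one of the $w-1$ boundaries between the subwindows of $I$ of scale $h-1$. These intervals are disjoint for different $\ell$.
\end{itemize}
The second case therefore occurs for at most $(d+1)(w-1)\le2\eps J$ slots, proving the claim.

The \emph{cost} of a window is what the miner spends from just before its first query until just before the first query after the window, or until it halts. At each scale the costs sum to at most $T$. Summing over all windows of scales $1,\dots,d$, the expected cost is at most $dT$, and the expected number of slots caught is at least $(1-2\eps)J\E[V]$.

Condition each window on the history preceding its first query. By averaging, there are a window $I$ and a history, which we call the \emph{snapshot}, such that the conditional expected cost $C\ge1$ of $I$ and the conditional expected number $\mu$ of slots it catches satisfy
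\begin{equation}\label{eq:ratio}
\frac C\mu\le(1+O(\eps))\frac{dT}{J\,\E[V]}.
\end{equation}
In particular $\mu\ge\Lambda^{-2}$.

Let $Z$ be the set of slots that belong to jobs opened online in the snapshot and have not yet started. Their offsets are fixed by the snapshot. Each opening query costs at least $J$, so $|Z|\le\Lambda$. For $\zeta\in Z$, let $\pi_\zeta$ be the conditional probability that $I$ catches $\zeta$, so that $\sum_\zeta\pi_\zeta=\mu$. Call $\zeta$ \emph{heavy} if $\pi_\zeta\ge\eps\mu/\Lambda$. Heavy slots have $\pi_\zeta\ge\Lambda^{-4}$, and their probabilities sum to at least $(1-\eps)\mu$.

\medskip\noindent\textbf{Step 2: Replaying the window.}
A \emph{run} resumes the miner from the snapshot and simulates the oracle until $I$ ends, given an assignment of a noise to every $\zeta\in Z$. It keeps track of the current seed, slot and noise of every job opened online in the snapshot.

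Suppose a new query $(s,z)$ contains the current seed of such a job, and the job is unfinished. The run draws a uniform $\xi\in\F^r$ and tests whether
\[
z_{ij}\xi=(x_i+u_{ij})\bigl((y_j+v_{ij})\xi\bigr)\quad\text{for all }i,j.
\]
The test costs $O(k^2r^2)$. It always accepts the true transcript, and accepts any other with probability at most $1/q$. If it accepts, the run records $z$, advances the job, and answers with a fresh seed and the noise assigned to the next slot (a fresh noise if there is none). All other new queries receive fresh random answers, and repeated queries are answered consistently.

Each assigned noise is revealed at most once, in answer to a new query. So if the assigned noises are independent and uniform, the miner's view is distributed exactly as in the real continuation of the snapshot.

Using hash tables, each query is handled in expected time linear in the length of the query and its answer. This allows for $O(k^2r^2)$ steps to compute an assigned noise when it is needed. For $\kappa_0$ large enough, this is at most the price of the query. The miner's other instructions are executed at their own prices. Hence a run has expected cost at most $C$.

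The multiplier performs $\Lambda^6$ runs. Its advice contains one copy of the snapshot for each run, together with the numbers $n_\zeta$ and $\tau_\nu$ defined below. This takes $O(\Lambda^7)$ words, and none of it depends on the input. The probability that any test in any run accepts a false transcript is at most $\Lambda^7/q\le\Lambda^{-3}$.

\medskip\noindent\textbf{Step 3: Embedding the instances.}
Fix elements $\tau_1,\dots,\tau_{\Lambda^6}\in\F$ with distinct $k$-th powers. They exist because $(q-1)/k\ge\Lambda^6$. For a heavy slot $\zeta$, let
\[
n_\zeta:=\bigl\lceil(1+\eps)k^2/\pi_\zeta\bigr\rceil\le\Lambda^5 .
\]
Divide the runs into $\lfloor\Lambda^6/n_\zeta\rfloor$ \emph{groups} of $n_\zeta$ consecutive runs, with some left over. Give each group of each heavy slot its own input pair $(X,Y)$. The batch size is thus
\begin{equation}\label{eq:batch}
B=\sum_{\zeta\text{ heavy}}\lfloor\Lambda^6/n_\zeta\rfloor\ge(1-O(\eps))\frac{\Lambda^6\mu}{k^2}.
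\end{equation}

Consider one group, with slot $\zeta$ and pair $(X,Y)$. Cut $X$ into tiles $X_{f,i}$ and $Y$ into tiles $Y_{g,j}$, where $f,g\in\{2,\dots,k-1\}$ and $i,j\in[k]$. Draw independent uniform \emph{masks} $X_{0,i},X_{1,i},Y_{0,j},Y_{1,j}$, and define
\[
x_i(\tau):=\sum_{f=0}^{k-1}\tau^fX_{f,i},\qquad
y_j(\tau):=\sum_{g=0}^{k-1}\tau^{kg}Y_{g,j}.
\]
If run $\nu$ lies in the group, it assigns to $\zeta$ the noise $(x(\tau_\nu),y(\tau_\nu))$. This can be computed in $O(k^2r^2)$ steps. In leftover runs, and for slots that are not heavy, the noise is fresh.

The transcript of $\zeta$ in run $\nu$ is then the value at $\tau_\nu$ of the polynomials
\[
z_{ij}(\tau)=(x_i(\tau)+u_{ij})(y_j(\tau)+v_{ij}),
\]
which have degree less than $k^2$. The exponents $f+kg$ are distinct, and the offsets affect only the terms with $f=0$ or $g=0$. So for $f,g\ge2$, the coefficient of $\tau^{f+kg}$ is exactly $X_{f,i}Y_{g,j}$. These are all the tiles of $XY$.

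If $\zeta$ is caught in at least $k^2$ runs of the group, the multiplier interpolates and returns $XY$. Otherwise it returns ``fail''. Inverting a $k^2\times k^2$ Vandermonde matrix and applying it to $k^2r^2$ entries costs $O(k^6r^2)$.

\medskip\noindent\textbf{Step 4: Accounting.}
Fix any input and two runs $\nu\ne\nu'$. For each slot, the two noises either involve independent randomness, or use the same masks at the points $\tau_\nu,\tau_{\nu'}$. In the latter case $\tau_\nu\ne\tau_{\nu'}$ and $\tau_\nu^k\ne\tau_{\nu'}^k$, so the masks make the two noises independent and uniform. Different slots use independent masks, and all other randomness is fresh in each run. Hence every run is distributed as in Step 2, and the runs are pairwise independent.

The number of runs of a group in which $\zeta$ is caught is thus a sum of pairwise independent indicators. Its mean $m$ is at least $(1+\eps)k^2$, and its variance is at most $m$. By Chebyshev's inequality, it is less than $k^2$ with probability at most
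\[
\frac{m}{(m-k^2)^2}\le\frac{1+\eps}{\eps^2k^2}=(1+\eps)\eps .
\]
Taking false acceptances into account, each pair fails with probability $O(\eps)$, and some answer is wrong with probability at most $\Lambda^{-3}$.

The expected cost is at most $\Lambda^6C+O(k^6r^2)B$. The expected number of tiles returned is at least $(1-O(\eps))Bk^2(k-2)^2$. By~\eqref{eq:batch}, the rate is at most
\[
(1+O(\eps))\frac{C}{\mu k^2}+O(k^2r^2),
\]
and~\eqref{eq:ratio} completes the proof.
\end{proof}

\section{Unconditional Security in the Tile Model}\label{sec:tile}
\subsection{Algebraic Miners}
We now work over the reals. The answer to a new query consists of independent standard Gaussians. An \emph{algebraic miner} has real registers and performs finitely many instructions of the following kinds:
\begin{itemize}
\item load a constant, for free;
\item apply a polynomial map from a given list, which includes addition, scalar multiplication and the tile product, at its listed price;
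\item query the oracle on the contents of some registers;
\item \emph{test} the registers, for free, by applying any Borel function with countable range.
\end{itemize}
Each instruction, including its constants, may depend arbitrarily on the outcomes of earlier tests. The miner can thus compare, round, address memory indirectly, and perform any discrete computation at no charge. We fix its coins and its offline phase, whose results become constants.

In the \emph{tile model}, oracle calls and all affine maps are free, the tile product costs $1$, and every other map costs at least $1/r^2$ per output.

The next two lemmas apply to any protocol with the chain structure of $\Solve$ in which the transcript of a slot is a polynomial function of the job and of that slot's noise.

\begin{lemma}[Generic paths]\label{lem:path}
Almost surely, the following holds. Regard the new oracle answers as variables, and list the $JV$ slots of the tickets in the order in which they start. Then the executed instructions form a straight-line program that computes the transcripts of these slots identically, as polynomials. The job of each slot is a polynomial in answers that precede its noise.
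\end{lemma}
\begin{proof}
A new seed almost surely differs from every value computed before it. So the execution is clean, and the conclusions of Lemma~\ref{lem:clean} hold.

The \emph{path} of an execution consists of the outcomes of its tests, the pattern of equalities among its queries, and the list of which queries form the chains of tickets. There are countably many paths, so almost surely the path taken has positive probability. Along a fixed path, every register holds a fixed polynomial in the answers received so far. This includes the job submitted in an opening query. The submitted transcripts equal the true ones for all answers that lead to the path. Those answers form a set of positive Lebesgue measure, so the equalities are polynomial identities.
\end{proof}

\begin{lemma}[No amortization]\label{lem:dim}
Suppose that a transcript has $m$ tiles and that, for every job, its $mr^2$ entries are linearly independent modulo affine functions of the slot's noise. Then in the tile model, almost surely, a miner with $V$ tickets has spent at least $mJV$.
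\end{lemma}
\begin{proof}
Consider the polynomials of Lemma~\ref{lem:path}. Suppose that a nontrivial linear combination of the $mr^2JV$ transcript entries is affine in the answers. Take the last slot that occurs in it, and fix all variables other than this slot's noise. Its job becomes constant, and so do the transcripts of all earlier slots. This contradicts the hypothesis. So the entries are independent modulo affine functions.

On the other hand, modulo affine functions, every register lies in the span of the outputs of the non-affine instructions. A miner that spends $T$ produces at most $r^2T$ such outputs.
\end{proof}

\subsection{The Exact Overheads}
\begin{theorem}[Security against algebraic miners]\label{thm:alg}
Suppose that an algebraic miner spends $T$ and earns $V$ tickets of $\Solve$. Almost surely:
\begin{enumerate}
\item[(a)] For any price list in which a scalar multiplication costs at most $\kappa$, the following holds. For every bounded set of inputs and every accuracy, some straight-line program of cost at most $T$, with no oracle calls, approximates $JV$ independent $kr\times r$ by $r\times kr$ products.
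\item[(b)] In the tile model, $T\ge k^2JV$.
\end{enumerate}
Consequently, in the tile model, $\alpha=(k^2+1)/(k-1)^2$ and $\gamma=1+1/k^2$.
\end{theorem}
\begin{proof}
(a) Take the program of Lemma~\ref{lem:path}, and let $(X^h,Y^h)$, $h\in[JV]$, be the pairs to be multiplied, each cut into $k$ tiles. Substitute $\lambda_h(X^h,Y^h)$ for the noise of the $h$-th slot, and $0$ for every other variable. Multiply the $h$-th transcript by $\lambda_h^{-2}$. The scalings use at most one multiplication per word of the queries and answers, so the oracle charges pay for them. The outputs are
\[
(X^h_i+u_{ij}/\lambda_h)(Y^h_j+v_{ij}/\lambda_h),
\]
where $u,v$ are polynomials in the earlier scaled inputs. Once $\lambda_1,\dots,\lambda_{h-1}$ are fixed, $u$ and $v$ are bounded. Choosing the $\lambda_h$ large enough, one after another, gives any desired accuracy.

(b) For a fixed job, the quadratic part of $z_{ij}$ is $x_iy_j$. The $k^2r^2$ entries of these tiles are nonzero and have disjoint sets of monomials. So Lemma~\ref{lem:dim} applies with $m=k^2$.

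Finally, $\Solve$ costs $(k^2+1)J$, the baseline costs $(k-1)^2J$, and a miner that skips the output step pays $k^2J$ per ticket.
\end{proof}

Part (a) is a lossless reduction to approximate (border) matrix multiplication, in which additions and hashing can be charged as well. The next proposition shows that $\alpha$ is measured against the right baseline for inner products, such as an $r\times n$ by $n\times r$ product.

\begin{proposition}[Optimality of the baseline]\label{prop:base}
A program that computes $\sum_{l\le m}a_lb_l$ for $2m$ independent input tiles, using affine maps and tile products, needs at least $m$ tile products. The same holds for several such sums of total length $m$.
\end{proposition}
\begin{proof}
As in Lemma~\ref{lem:path}, we may assume a straight-line program. Each operand entry of a tile product is an affine form in the inputs plus a linear combination of entries of earlier products. With fewer than $m$ products, there are fewer than $2mr^2$ such forms. So some nonzero direction $(a',b')$ in the input space leaves all of them unchanged. By induction, it leaves every product unchanged. The derivative of each output in this direction is therefore constant. But the derivative of a sum is $\sum_l(a'_lb_l+a_lb'_l)$, which is not constant for at least one of the sums.
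\end{proof}

\subsection{Fast Algorithms and the Limits of Duplex Work}
A \emph{bilinear algorithm} for $K\times K$ matrices consists of linear forms $\phi_t,\psi_t$, $t\in[\rho]$, such that every entry of $AB$ is a linear combination of the products $\phi_t(A)\psi_t(B)$. We assume that the tensors $\phi_t\otimes\psi_t$ are linearly independent, since otherwise a product can be dropped. Applied to $K\times K$ arrays of tiles, the algorithm costs $\rho$.

A \emph{block protocol} is a PoUW whose prover is a straight-line program on tiles, made of tile products, linear combinations with scalar coefficients, and oracle calls. It must output $AB$ for all inputs and all oracle answers.

\begin{theorem}[The best duplex index]\label{thm:fast}
In the tile model, take as the baseline any bilinear algorithm with $\rho$ products.
\begin{enumerate}
\item[(a)] Some block protocol has $\alpha=1+6K^2/\rho$ and $\gamma\le1+6K^2/\rho$. Hence $\Delta\ge1-12K^2/\rho$.
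\item[(b)] Every block protocol with $\alpha\ge1$ has $\Delta\le1-K^2/\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) A job is a header and a pair $(A,B)$, and has a single slot. The noise consists of $4K$ tiles $x_i,x'_l,y'_l,y_j$. Following \cite{KW}, set $E_{il}=x_ix'_l$ and $F_{lj}=y'_ly_j$, at cost $2K^2$. The transcript consists of the $\rho$ products $\phi_t(A+E)\psi_t(B+F)$, which determine $(A+E)(B+F)$ linearly. The prover recovers $AB$ by subtracting
\[
(AF)_{ij}=\Bigl(\sum_lA_{il}y'_l\Bigr)y_j
\quad\text{and}\quad
(E(B+F))_{ij}=x_i\sum_lx'_l(B+F)_{lj},
\]
each of which costs $2K^2$ over all $i,j$. The total cost is $\rho+6K^2$.

For a fixed job, the part of the $t$-th product that has degree four in the noise is
\[
\phi_t(E)\psi_t(F)=\sum_{i,l,l',j}\phi_t[i,l]\,\psi_t[l',j]\;x_ix'_ly'_{l'}y_j ,
\]
where $\phi_t[i,l]$ and $\psi_t[l',j]$ are the coefficients of the forms. The entries of the tiles $x_ix'_ly'_{l'}y_j$ are nonzero and have disjoint sets of monomials. Since the $\phi_t\otimes\psi_t$ are independent, so are the $\rho r^2$ entries of the degree-four parts. By Lemma~\ref{lem:dim}, every ticket costs at least $\rho$.

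(b) Let the prover compute products $m_1,\dots,m_C$, where $C\ge\rho$. Each of the $K^2$ output tiles equals $\sum_t\lambda_tm_t$ plus an affine function of the inputs and answers. The $K^2$ vectors $\lambda$ are linearly independent, because no nontrivial combination of the tiles of $AB$ is affine.

Set $A=B=0$. We obtain $K^2$ independent identities of the form $\sum_t\lambda_tm_t=$ an affine function of the answers. Put them in echelon form, so that their last nonzero coefficients occur at distinct indices $t$. Each identity then expresses one product $m_t$ through earlier products and answers; answers that arrive after $m_t$ may be set to zero in it. A miner that uses zero matrices and varies the header can skip these $K^2$ products. Hence $1/\gamma\le(C-K^2)/C$ and
\[
\Delta\le\frac{\rho}{C}+\frac{C-K^2}{C}-1=\frac{\rho-K^2}{C}\le1-\frac{K^2}{\rho}.\qedhere
\]
\end{proof}

For the schoolbook algorithm, the protocol in part (a) is that of \cite{KW}, except that they hash partial sums of the products. That is an invertible linear change, which is free in the tile model. So part (a) proves their conjecture in this model, for any number of concurrent jobs.

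\section{Economic Security and Social Value}
We recall the part of Pass's characterization that we need. A compute operation costs $e$ dollars. It yields one unit of security if spent on solo mining, or one unit of useful output if spent on solo computation. Useful output has price $p$, a continuous and weakly decreasing demand $\mathcal D(p)$ with $\mathcal D(e)>0$, and inverse demand $v_{\mathcal D}$. The block reward is worth $PR$, total security is $S$, and $\theta=PR/(p\mathcal D(p))$.

Suppose that $\Delta>0$ and $\alpha-1<\theta<1/(\gamma-1)$. Pass \cite[Sections 3 and 4]{Pass} shows that the unique non-degenerate equilibrium with ratio $\theta$ is \emph{pure Duplexia}, with
\[
p=\frac{\alpha e}{1+\theta}<e,\qquad S=\frac{\alpha\mathcal D(p)}{\gamma}.
\]
Its net social value is the value of the blockchain minus
\[
\mathrm{Loss}=\int_{\mathcal D(e)}^{\mathcal D(p)}\bigl(e-v_{\mathcal D}(x)\bigr)\,dx+e(\alpha-1)\mathcal D(p).
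\]
For classical proof of work, the corresponding loss is $PR$.

In the tile model, Theorem~\ref{thm:alg} gives $\Delta=k(k-2)/(k^2+1)>0$. Pure Duplexia then occurs for
\[
\frac{2k}{(k-1)^2}<\theta<k^2 .
\]

\begin{corollary}[Attack cost against all algorithms]
Consider pure Duplexia, with security measured against the best mining algorithm. Suppose that no algorithm produces useful output more cheaply than the baseline (compare Proposition~\ref{prop:base}). An attacker that obtains $S/2$ units of security by any algorithm, and sells its useful output at price at most $p$, has net cost at least
\[
\frac1\gamma\Bigl(1-\frac{\alpha-1}{\theta}\Bigr)\frac{PR}2 .
\]
Moreover,
\[
\frac{\mathrm{Loss}}{PR}\le1-\frac{\mathcal D(e)}{\mathcal D(p)}+\frac{(\alpha-1)(1+\theta)}{\theta}.
\]
\end{corollary}
\begin{proof}
An attacker that spends $x$ compute operations obtains at most $x$ units of security, and at most $x$ units of useful output. So $x\ge S/2$, and its net cost is at least $(e-p)x\ge(e-p)S/2$. The first bound follows from
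\[
e-p=\frac{e(\theta-(\alpha-1))}{1+\theta},\qquad \frac{PR}{S}=\frac{\gamma\theta e}{1+\theta}.
\]
For the second, the integral in $\mathrm{Loss}$ is at most $(e-p)(\mathcal D(p)-\mathcal D(e))$. Divide by $PR=\theta p\mathcal D(p)$, and use $e-p\le\theta p$ and $e\le(1+\theta)p$.
\end{proof}

For fixed $\theta$ and $k\to\infty$, the attack cost is at least $(1-o(1))PR/2$. If we also let the block reward shrink relative to the market for useful work, say with $\theta=k^{-1/2}$, this remains true while $p\to e$ and $\mathrm{Loss}/PR\to0$. In the tile model, the chain then has the attack cost of Bitcoin at the same block reward, with a vanishing fraction of its social loss.

\begin{thebibliography}{99}\small
\bibitem{AL} J. Alman and B. Li. Asymptotic rank speedup theorems, revisited. arXiv:2605.21738, 2026.
\bibitem{AV} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
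\bibitem{BRSV} M. Ball, A. Rosen, M. Sabin and P. N. Vasudevan. Proofs of work from worst-case assumptions. CRYPTO 2018. Earlier version: Proofs of useful work, 2017.
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{CSV} R. Chowdhury, F. Silvestri and F. Vella. A computational model for tensor core units. arXiv:1908.06649, 2019.
\bibitem{CMS} G. Couteau, N. Melissaris and T. R. Sajith. Hardness self-amplification in linear algebra and fine-grained cryptography. arXiv:2611.04680, 2026.
\bibitem{Ding} Y. Ding. On Pearl blockchain's proof of useful work: systematization and flexibility. arXiv:2610.25347, 2026.
\bibitem{DN} C. Dwork and M. Naor. Pricing via processing or combatting junk mail. CRYPTO 1992.
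\bibitem{Ofe} M. Fitzi, A. Kiayias, G. Panagiotakos and A. Russell. Ofelimos: combinatorial optimization via proof-of-useful-work. CRYPTO 2022.
\bibitem{Fre} R. Freivalds. Probabilistic machines can use less running time. IFIP Congress 1977.
\bibitem{GKL} J. Garay, A. Kiayias and N. Leonardos. The Bitcoin backbone protocol: analysis and applications. EUROCRYPT 2015.
\bibitem{HS} I. Hull and O. Sattath. Useful work can increase energy use: demand elasticity and proof of useful work. arXiv:2611.13131, 2026.
\bibitem{KW} I. Komargodski and O. Weinstein. Proofs of useful work from arbitrary matrix multiplication. ESA 2026. Numbering refers to the version with I. Schen, arXiv:2504.09971.
\bibitem{Nak} S. Nakamoto. Bitcoin: a peer-to-peer electronic cash system. 2008.
\bibitem{Pass} R. Pass. The economics of proof-of-useful-work. arXiv:2606.06700, 2026.
\bibitem{PSS} R. Pass, L. Seeman and a. shelat. Analysis of the blockchain protocol in asynchronous networks. EUROCRYPT 2017.
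\bibitem{PRS} M. Prabhakaran, A. Rosen and A. Sahai. Concurrent zero knowledge with logarithmic round-complexity. FOCS 2002.
\bibitem{RK} R. Richardson and J. Kilian. On the concurrent composition of zero-knowledge proofs. EUROCRYPT 1999.
\bibitem{Sch} A. Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J. Comput.} 10, 1981.
\bibitem{Str} V. Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.} 13, 1969.
\bibitem{YMA} Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr. Polynomial codes: an optimal design for high-dimensional coded matrix multiplication. NIPS 2017.
\end{thebibliography}

\end{document}
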